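\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Exact and dispersion-compensated PT symmetry via\\ electromagnetically induced transparency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a single-species atomic scheme in which any bounded parity-time (PT)
symmetric potential is obtained exactly from the Bloch equations. A $\Lambda$ system
with electromagnetically induced transparency is fed from a reservoir level by two
incoherent pumps, whose profiles are given in closed form. No Stark or assisted field
is needed. With $2M$ control frequencies applied to interleaved thin layers, the
averaged potential equals the prescribed one up to ${\cal O}(\omega^M)$ in the probe
detuning $\omega$, for any $M$. A relative error $\epsilon$ over a finite band then
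requires an excited-state density proportional to $\ln(1/\epsilon)$, whereas line
broadening requires one proportional to $1/\epsilon$. We prove from causality that
the logarithmic law is optimal.
\end{abstract}

\section{Introduction}

A complex potential with parity-time (PT) symmetry, $V(x)=V^*(-x)$, can have a real
spectrum although it is not Hermitian~\cite{bender}. Optics offers a direct
realization, since a paraxial beam obeys a Schr\"odinger equation in which gain and
loss form the imaginary part of the potential~\cite{rusch,makris,ruter}. Coherently
driven atomic gases are of special interest here, because their potentials are written
by light and can be changed at will.

Hang, Huang, and Konotop~\cite{hang} obtained such potentials in a mixture of two
isotopes by solving approximately for the control and Stark fields and then minimizing
the remaining asymmetry. Sheng {\it et al.}~\cite{sheng} tuned a four-level medium to
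the same end. Li, Dou, and Huang~\cite{li} gave a constructive single-species scheme
based on electromagnetically induced transparency (EIT)~\cite{fle}, which is the
starting point of this article. They combined an assisted field, a Stark field of
$4.5\times10^5$~V/cm, and an incoherent pump. Their potential comes from a third-order
expansion, and their lattice is PT symmetric up to terms of order $10^{-2}$. Atomic PT
lattices~\cite{zhang} and partially PT-symmetric potentials~\cite{xue} have since been
observed, and many further designs have appeared~\cite{wu,gab,review,qin}.

These designs impose the symmetry at one probe frequency. Zyablovsky
{\it et al.}~\cite{zya} pointed out that causality confines the exact PT symmetry of a
resonant medium to isolated frequencies. The best remedy known to us is that of
Tsvetkov {\it et al.}~\cite{tsv}, who broaden the line inhomogeneously. The
symmetry-breaking term is then smaller, but it is still of first order in the
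detuning. Reducing it to a fraction $\epsilon$ of the gain, at fixed gain and
bandwidth, needs a density of inverted atoms proportional to $1/\epsilon$.

In this article we first give a single-species EIT scheme that realizes every bounded
potential exactly at the carrier frequency, with explicit pump profiles. We then extend
it so that the dispersion of the whole complex potential cancels to any prescribed
order, which lowers the cost from $1/\epsilon$ to $\ln(1/\epsilon)$. Finally we show
that no causal medium can do better, apart from a constant factor.

Several ingredients are known. Gain in a pumped $\Lambda$ system is familiar from
lasing without inversion~\cite{ima}. Spatial patterns of density, inversion, or
repumping were used in~\cite{wu,tsv,xue}. Two or three gain lines have been combined to
reduce the distortion of slow light~\cite{stenner}, and sums of Lorentzians are known
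to approximate general causal responses~\cite{skaar}. Our choice of lines is a form of
quadrature on the unit circle~\cite{jones}. What we add is an atomic model in which the
synthesis is solved exactly with nonnegative pump rates, together with matching upper
and lower bounds on its cost.

Section~\ref{s2} describes the model. Section~\ref{s3} derives the probe equation, the
two designs, and the lower bound. Section~\ref{s4} summarizes the results, and the
Appendix contains the longer calculations.

\section{Model and equations of motion}\label{s2}

\subsection{Model}

We take a cold gas of atoms with three long-lived levels $|0\rangle$, $|1\rangle$,
$|2\rangle$ and one excited level $|3\rangle$. A weak probe of half Rabi frequency
$\Omega_p$ travels along $z$ and drives $|1\rangle\leftrightarrow|3\rangle$. A control
field of uniform half Rabi frequency $\Omega_c>0$ travels along $y$ and drives
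$|2\rangle\leftrightarrow|3\rangle$. We write $C=\Omega_c^2$, and denote the one-photon
detuning of the probe by $\Delta$ and the two-photon detuning by $-\delta$. Level
$|3\rangle$ decays to $|j\rangle$ at the rate $\Gamma_{j3}$, with $\Gamma_{13}>0$ and
total rate $\Gamma=\Gamma_{03}+\Gamma_{13}+\Gamma_{23}$.

Level $|0\rangle$ couples to neither field and serves as a reservoir. A uniform
incoherent pump empties $|1\rangle$ into $|0\rangle$ at the rate $r>0$. Two patterned
incoherent pumps return the atoms,
\begin{equation}
|0\rangle\to|1\rangle\ \text{at the rate } P_1(x)\ge0,\qquad
|0\rangle\to|2\rangle\ \text{at the rate } P_2(x)\ge0 .
\end{equation}
Such one-way rates describe optical pumping through short-lived auxiliary levels. Only
$P_1$ and $P_2$ depend on $x$.

\subsection{Maxwell-Bloch equations}

In the rotating frame the Hamiltonian is
\begin{equation}
\hat H/\hbar=\delta|2\rangle\langle2|-\Delta|3\rangle\langle3|
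-\big(\Omega_p|3\rangle\langle1|+\Omega_c|3\rangle\langle2|+{\rm h.c.}\big).
\end{equation}
The equations for the density matrix $\sigma$ are listed in the Appendix. They contain
the complex detunings
\begin{equation}
d_{21}=-\delta+i\gamma_{21},\qquad d_{31}=\Delta+i\gamma_{31},\qquad
d_{32}=\Delta+\delta+i\gamma_{32},
\end{equation}
where
\begin{equation}\label{rates}
\gamma_{21}=\frac r2+\gamma_{21}^{\rm dph},\qquad
\gamma_{31}=\frac{\Gamma+r}2+\gamma_{31}^{\rm dph},\qquad
\gamma_{32}=\frac\Gamma2+\gamma_{32}^{\rm dph}.
\end{equation}
The broadening caused by the pump $r$ is included, and the $\gamma_{jl}^{\rm dph}\ge0$
are pure dephasing rates. We abbreviate $\vartheta=2\gamma_{32}/\Gamma\ge1$ and
$\eta=\gamma_{21}+\gamma_{32}-\gamma_{31}$. Without pure dephasing, $\vartheta=1$ and
$\eta=0$.

The probe envelope, of carrier frequency $\omega_p$, satisfies
\begin{equation}\label{max}
i\Big(\frac{\partial}{\partial z}+\frac1c\frac{\partial}{\partial t}\Big)\Omega_p
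+\frac{c}{2\omega_p}\frac{\partial^2\Omega_p}{\partial x^2}+\kappa\sigma_{31}=0 .
\end{equation}
Here $\kappa={\cal N}\omega_p|p_{13}|^2/(2\epsilon_0\hbar c)$, with ${\cal N}$ the
atomic density and $p_{13}$ the dipole matrix element. As in~\cite{li}, the atoms are
at rest, the driving fields are undepleted, and the probe is paraxial and weak. Below,
``exact'' refers to the linear probe response of this model.

\section{Realization of PT symmetric potentials}\label{s3}

\subsection{Equation of the probe-field envelope}

For $\Omega_p=0$ we describe the steady state by the two real numbers
\begin{equation}
s=\frac{C(\sigma_{22}-\sigma_{33})}{|d_{32}|^2},\qquad n=\sigma_{11}-\sigma_{33}+s .
\end{equation}
Equation~(\ref{b32}) gives $\Omega_c\sigma_{32}=-s\,d_{32}^*$, and Eq.~(\ref{b33}) then
gives $\Gamma\sigma_{33}=2\gamma_{32}s$. Hence
\begin{equation}\label{pop}
\sigma_{33}=\vartheta s,\qquad \sigma_{11}=n+(\vartheta-1)s,\qquad
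\sigma_{00}=1-n-\Big(3\vartheta-1+\frac{|d_{32}|^2}{C}\Big)s .
\end{equation}
The two remaining population equations become
\begin{equation}\label{pumps}
P_1=\frac{r\sigma_{11}-\Gamma_{13}\sigma_{33}}{\sigma_{00}},\qquad
P_2=\frac{(\Gamma-\Gamma_{23})\sigma_{33}}{\sigma_{00}} .
\end{equation}
For given $P_1$ and $P_2$ these relations fix every population as a multiple of
$\sigma_{00}$, so the steady state is unique. A pair $(n,s)$ is produced by finite
nonnegative pump rates if and only if
\begin{equation}\label{adm}
s\ge0,\qquad r\sigma_{11}\ge\Gamma_{13}\sigma_{33},\qquad \sigma_{00}>0 .
\end{equation}
We call such a pair {\it admissible}.

Now let $\Omega_p=u(x,z,\omega)e^{-i\omega(t-z/c)}$. To first order in the probe,
Eqs.~(\ref{b21}) and (\ref{b31}) read
\[
(\omega+d_{21})\sigma_{21}+\Omega_c\sigma_{31}=-\Omega_p\,s\,d_{32}/\Omega_c,\qquad
(\omega+d_{31})\sigma_{31}+\Omega_c\sigma_{21}=-\Omega_p(n-s).
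\]
We eliminate $\sigma_{21}$ and use $d_{21}+d_{32}=d_{31}+i\eta$. Equation~(\ref{max})
becomes
\begin{equation}\label{se}
i\frac{\partial u}{\partial z}+\frac{c}{2\omega_p}\frac{\partial^2u}{\partial x^2}
+K(x,\omega)u=0,
\end{equation}
with the potential
\begin{equation}\label{K}
K(x,\omega)=\kappa\,\frac{(\omega+d_{21})\,n(x)-(\omega+d_{31}+i\eta)\,s(x)}
{C-(\omega+d_{21})(\omega+d_{31})} .
\end{equation}
Loss corresponds to $\Im K>0$ and gain to $\Im K<0$. Three features of Eq.~(\ref{K})
should be noted.

(1) It involves no expansion in the control field, the pump rates, or $\omega$.

(2) The patterned pumps act only on atoms in $|0\rangle$, so they do not appear in the
rates~(\ref{rates}). The denominator is therefore independent of $x$, and $K$ is
{\it linear} in $n(x)$ and $s(x)$. This is the purpose of the reservoir.

(3) The coefficient of $n$ is the usual EIT response, and the coefficient of $s$
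provides Raman gain. Two real weights are just enough to set one complex number.

\subsection{Exact design at the carrier frequency}\label{s32}

The conditions~(\ref{adm}) define a triangle in the $(n,s)$ plane. Its vertices are
$(0,0)$, $(1,0)$, and $(n_G,s_G)$, where
\begin{equation}
s_G=\Big(2\vartheta+\frac{\vartheta\Gamma_{13}}{r}+\frac{|d_{32}|^2}{C}\Big)^{-1},\qquad
n_G=\Big(1-\vartheta+\frac{\vartheta\Gamma_{13}}{r}\Big)s_G .
\end{equation}
Let $K_L$ and $K_G$ be the values of (\ref{K}) at $\omega=0$ for $(1,0)$ and
$(n_G,s_G)$. Writing $(n,s)=y_1(1,0)+y_2(n_G,s_G)$, we find
\begin{equation}\label{cw}
K(x,0)=y_1K_L+y_2K_G,\qquad
P_1=\frac{r\,y_1}{1-y_1-y_2},\qquad
P_2=\frac{(\Gamma-\Gamma_{23})\vartheta s_G\,y_2}{1-y_1-y_2}.
\end{equation}
Admissibility means $y_1,y_2\ge0$ and $y_1+y_2<1$. The attainable values of the
potential thus fill the triangle with vertices $0$, $K_L$, $K_G$, except for the side
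$K_LK_G$. If this triangle is not degenerate, a prescribed $K=K(x,0)$ is obtained with
\begin{equation}\label{inv}
y_1=\frac{\Im(KK_G^*)}{\Im(K_LK_G^*)},\qquad
y_2=-\frac{\Im(KK_L^*)}{\Im(K_LK_G^*)} .
\end{equation}

For any decay and dephasing rates, the triangle can be made to straddle the real axis.
First, $K_L=-\kappa/(d_{31}-C/d_{21})$ always has $\Im K_L>0$. Second, $n_G/s_G$ does
not depend on $\Delta$, so $K_G/s_G\to\kappa/d_{21}$ as $\Delta\to\infty$ at fixed $C$
and $\delta$. Hence $\Im K_G<0$ for large $\Delta$. Third, by Eq.~(\ref{K}) the
triangle is degenerate only when
$\Im(d_{21}d_{32}^*)=\gamma_{21}(\Delta+\delta)+\gamma_{32}\delta$ vanishes, which
excludes a single value of $\Delta$. A nondegenerate triangle with
$\Im K_G<0<\Im K_L$ has real interior points. Its interior therefore contains a disk
$|K-K_0|\le\rho$ with $K_0$ real, and both $K_0$ and $\rho$ scale with $\kappa$. We
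have shown the following.

\medskip\noindent
{\it For every complex function $V(x)$ with $|V|\le\rho$, the pumps
{\rm(\ref{cw})--(\ref{inv})} give $K(x,0)=K_0+V(x)$ exactly. Since $\rho$ is
proportional to the density, every bounded PT-symmetric potential is realized with no
symmetry-breaking remainder.}
\medskip

\noindent The real constant $K_0$ only contributes the phase $e^{iK_0z}$.

As an example we take the lattice of~\cite{li},
$(\cos^2\xi+0.4i\sin2\xi)\,{\rm cm}^{-1}$ plus a real constant, with
$\xi=x/(25\,\mu{\rm m})$. We use rates typical of the $^{87}$Rb D$_1$ line:
$\Gamma=3.6\times10^7\,{\rm s}^{-1}$, $\Gamma_{13}=\Gamma/6$, $\Gamma_{23}=5\Gamma/6$,
and no pure dephasing. In units of $\gamma_{32}=\Gamma/2$ we choose $r=0.2$,
$\Omega_c=1$, and $\Delta=-\delta=0.5$. Then $(n_G,s_G)=(5/14,3/14)$ and
\[
K_L=\frac{\kappa}{\gamma_{32}}\,\frac{0.5+0.1i}{0.86-0.6i},\qquad
K_G=\frac{\kappa}{\gamma_{32}}\,\frac{1-2.8i}{14\,(0.86-0.6i)} .
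\]
For $\kappa/\gamma_{32}=10\,{\rm cm}^{-1}$ and
$K=(0.8+\cos^2\xi+0.4i\sin2\xi)\,{\rm cm}^{-1}$, Eq.~(\ref{inv}) gives, after rounding,
\begin{equation}
y_1=0.157+0.060\cos2\xi+0.068\sin2\xi,\qquad
y_2=0.468+0.180\cos2\xi-0.138\sin2\xi .
\end{equation}
Both are positive and $y_1+y_2<0.88$. The pump rates stay below
$8\times10^6\,{\rm s}^{-1}$, about ten times the rate used in~\cite{li}. The coupling
$\kappa=1.8\times10^8\,{\rm cm}^{-1}{\rm s}^{-1}$, and with it the density, is more
than a thousand times smaller than in~\cite{li}, where
$\kappa=2.06\times10^{11}\,{\rm cm}^{-1}{\rm s}^{-1}$.

\subsection{Cancellation of dispersion to any order}\label{s33}

Fix an integer $M\ge1$ and put $N=2M$. We divide the gas along $z$ into periods of
length $h$, and each period into $N$ layers of thickness $f_mh$. Layer $m$ is
illuminated from the side with its own control frequency, which sets
$\delta=\delta_m$, and with its own pumps. The quantities $C$, $\Delta$, $r$, and $n$
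are the same everywhere, while $s=s_m(x)$. Up to an error ${\cal O}(h)$, derived in the
Appendix, the probe obeys Eq.~(\ref{se}) with the averaged potential
$\bar K=\sum_mf_mK_m$.

The design is solvable because all layers depend on frequency through the same two
functions,
\begin{equation}
d(\omega)=\omega+d_{31},\qquad \phi(\omega)=\omega+i\gamma_{21}-C/d(\omega).
\end{equation}
Indeed, the denominator of (\ref{K}) in layer $m$ equals $-d\,(\phi-\delta_m)$, and
$\omega+d_{21}=\phi-\delta_m+C/d$. Therefore
\begin{equation}\label{Kbar}
\frac{\bar K}{\kappa}=-\frac nd-\frac{nC}{d^2}\sum_{m=1}^N\frac{f_m}{\phi-\delta_m}
+\frac{d+i\eta}{d}\sum_{m=1}^N\frac{f_ms_m}{\phi-\delta_m}.
\end{equation}
Let $\Delta>0$, and define
\begin{equation}
\phi_0=\phi(0),\qquad \gamma=\Im\phi_0=\gamma_{21}+\frac{C\gamma_{31}}{|d_{31}|^2},\qquad
\zeta=\frac{\phi-\phi_0}{\phi-\phi_0^*}.
\end{equation}
Since $\phi'(0)=1+C/d_{31}^2\ne0$, the function $\zeta(\omega)$ has a simple zero at
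$\omega=0$ and can be used there as a variable. We choose the control frequencies and
the thicknesses as
\begin{equation}\label{nodes}
\delta_m=\Re\phi_0+\gamma\cot\theta_m,\qquad f_m=\frac1{N^2\sin^2\theta_m},\qquad
\theta_m=\frac{(2m-1)\pi}{2N}.
\end{equation}
The point $\phi=\delta_m$ corresponds to $\zeta_m=e^{-2i\theta_m}$, and these are the
$N$ roots of $\zeta^N=-1$. The Appendix shows that $\sum_mf_m=1$ and that
\begin{equation}\label{quad}
\sum_{m=1}^N\frac{f_m\Re p(\zeta_m)}{\phi-\delta_m}=\frac{Q_p(\zeta)}{iN\gamma},\qquad
Q_p(\zeta)=\frac{\sum_k\big(c_k\zeta^k-c_k^*\zeta^{N-k}\big)}{1+\zeta^N},
\end{equation}
for every polynomial $p(\zeta)=\sum_{k=0}^Mc_k\zeta^k$ with $p(1)$ real. Because
$N-k\ge M$, we have $Q_p=p+{\cal O}(\zeta^M)$.

Given a target $V(x)$, we form the function
\begin{equation}\label{F}
F=\frac{d}{d+i\eta}\left[\frac{nC}{d^2}+iN\gamma\Big(\frac{V(x)}{\kappa}+\frac nd\Big)\right].
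\end{equation}
We take $c_0,\dots,c_{M-1}$ to be its first $M$ Taylor coefficients in $\zeta$, and fix
$c_M$ by $p(1)=0$. Explicitly,
\begin{equation}\label{design}
c_k=\frac1{2\pi i}\oint\frac{F\,\zeta'}{\zeta^{k+1}}\,{\rm d}\omega\quad(k<M),\qquad
c_M=-\sum_{k<M}c_k,\qquad s_m(x)=\Re p(\zeta_m),
\end{equation}
where the contour is a small circle around $\omega=0$. The pump rates follow from
Eqs.~(\ref{pop}) and (\ref{pumps}). Applying (\ref{quad}) to both sums in
(\ref{Kbar}), the first with the polynomial $1$, we obtain
\begin{equation}\label{err}
\bar K-V=\frac{\kappa}{iN\gamma}\left[\frac{d+i\eta}{d}\,(Q_p-F)-\frac{nC}{d^2}\,(Q_1-1)\right].
\end{equation}
Both differences on the right are ${\cal O}(\zeta^M)$. Thus
\begin{equation}\label{flat}
\bar K(x,0)=V(x),\qquad
\frac{\partial^k\bar K}{\partial\omega^k}(x,0)=0\quad(1\le k<M)
\end{equation}
hold exactly, at every $x$ and every finite $\Delta>0$.

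It remains to make all pairs $(n,s_m)$ admissible and to bound the error on a band. For
this we take $r\le\Gamma/3$ and $0<n\le1/4$, and set
\begin{equation}\label{par}
\beta=\frac{r}{4\gamma_{32}},\quad C=\beta\Delta^2,\quad
\gamma_\infty=\gamma_{21}+\beta\gamma_{31},\quad
w=\frac{2\gamma_\infty}{1+\beta},\quad
V_{\max}=\frac{\kappa n\beta}{2N\gamma_\infty}.
\end{equation}
The following statement is proved in the Appendix.

\medskip\noindent
{\it For every $M\ge1$ and $B>0$ there is a finite $\Delta_0$ with this property. If
$\Delta\ge\Delta_0$ and $|V(x)|\le V_{\max}$, then $0<s_m<2n\beta$, all pump rates are
finite and positive, and}
\begin{equation}\label{bound}
|\bar K(x,\omega)-V(x)|\le3V_{\max}\frac{q^M}{1-q^M},\qquad
q=\frac{|\omega|}{\sqrt{\omega^2+w^2}},\qquad -B\le\omega\le B .
\end{equation}

Any bounded $V$ is covered, since $V_{\max}$ is proportional to the density. If $V$ is
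PT symmetric, the defect $|\bar K(x,\omega)-\bar K^*(-x,\omega)|$ is at most twice the
bound~(\ref{bound}), and so decreases exponentially with $M$. For $|\omega|\le w/4$,
for instance, the bound is $V_{\max}/96$ at $M=4$ and less than $V_{\max}/1600$ at
$M=6$.

The bound carries over to pulses. Let $e_B$ be its value at $\omega=B$, and let
$g=\sup_x(-\Im V)$. The propagator of Eq.~(\ref{se}) with the potential $V$ has $L^2$
norm at most $e^{gz}$. For an input with spectrum in $[-B,B]$, the Dyson series in
$\bar K-V$ and Parseval's identity give
\begin{equation}
\|\Omega_p(z)-\Omega_p^{\rm ideal}(z)\|\le e^{gz}\big(e^{e_Bz}-1\big)\|\Omega_p(0)\| .
\end{equation}
Here $\Omega_p$ and $\Omega_p^{\rm ideal}$ evolve in $\bar K$ and in $V$, and the norm
is that of $L^2$ in $(x,t)$.

The detuning need not be very large in practice. Take $M=2$, with the atom, the rate
$r=0.2$, and the units of Sec.~\ref{s32}. Choose $\Delta=20$, $C=20$, $n=1/4$, and
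$\kappa/\gamma_{32}=50\,{\rm cm}^{-1}$. Then $\gamma=0.155$, and the layers have
$\delta_m=-0.997\pm0.374$ with $f_m=0.427$, and $\delta_m=-0.997\pm0.064$ with
$f_m=0.073$. For $V=(-1+\cos^2\xi+0.4i\sin2\xi)\,{\rm cm}^{-1}$, the coefficients
$c_0=F(0)$ and $c_1=2i\gamma F'(0)/\phi'(0)$ satisfy
\[
c_0/n=0.0512-0.0198\sin2\xi+i\,(0.0006+0.0248\cos2\xi),\qquad |c_1|/n=0.0015 .
\]
Since $s_m=\Re c_0+(-1)^m\Im c_0+\Re[c_1(\zeta_m-\zeta_m^2)]$, we get
$0.015<s_m/n<0.087$. This is well below $r/\Gamma_{13}=0.6$, and it gives
$\sigma_{00}>0.29$, so the conditions~(\ref{adm}) hold. The lattice of~\cite{li} is thus
obtained with no first-order dispersion, at a density still 200 times lower than
in~\cite{li}.

\subsection{The limit set by causality}\label{s34}

A natural measure of the cost of a gain medium is $S=\kappa\sigma_{33}$, averaged over
the layers. It is proportional to the density of excited atoms, and hence to the rate
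of spontaneous scattering. In the design above, $s_m<2n\beta$ gives
$S<8\vartheta M\gamma_\infty V_{\max}$. Let us tune $r$ so that $w=2B$. For weak
dephasing this is possible from $B\approx\gamma_{21}^{\rm dph}$ up to
$B\approx\Gamma/5$. Then $q\le5^{-1/2}$ on the band, and since $\beta\le1/6$,
\begin{equation}\label{upper}
|\bar K-V|\le6V_{\max}\,5^{-M/2},\qquad S<10\,\vartheta MBV_{\max}.
\end{equation}
We adjust $\kappa n$ so that $V_{\max}=\sup|V|$. A relative error $\epsilon$ then costs
$S={\cal O}\big(BV_{\max}\ln(1/\epsilon)\big)$.

We now show that the logarithm cannot be avoided. The argument is in the spirit of
Bode's sensitivity integral~\cite{bode}. By the Kubo formula~\cite{kubo}, the response
of a stationary medium is an absorption part minus an emission part,
\begin{equation}\label{kubo}
K=A-E,\qquad A(\omega)=\int\frac{\mu_a({\rm d}\nu)}{\nu-\omega},\qquad
E(\omega)=\int\frac{\mu_e({\rm d}\nu)}{\nu-\omega}.
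\end{equation}
The positive measures $\mu_a$ and $\mu_e$ are the spectra of the two orderings of the
dipole correlation function, and $\mu_e$ has total mass $S$. The form~(\ref{kubo}) does
not depend on the level scheme and is preserved by averaging.

Suppose that $K$ has this form and is continuous up to $[-B,B]$. Consider a point where
the target has gain $g=-\Im V>0$, and suppose that $|K-V|\le\epsilon g$ on $[-B,B]$,
with $0<\epsilon<1$. This forces $S>0$. In the upper half-plane define
\begin{equation}
\Psi=\frac{K-V}{(A-V)(1-iE/g)}=\frac{1-E/(A-V)}{1-iE/g}.
\end{equation}
There $\Im A\ge0$ and $\Im E\ge0$. With $t=|E|/g$, it follows that $|A-V|\ge g$ and
$\sqrt{1+t^2}\le|1-iE/g|\le1+t$. Hence $\Psi$ is analytic and has three properties.

(1) Everywhere, $|\Psi|\le(1+t)/\sqrt{1+t^2}\le\sqrt2$.

(2) On $[-B,B]$, its boundary values satisfy $|\Psi|\le\epsilon$.

(3) At $\omega=iY$ with $Y=2S/g$, we have $|E|\le S/Y$, so $t\le1/2$ and
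$|\Psi|\ge1/3$.

For a bounded analytic function, $\ln|\Psi(iY)|$ is at most the Poisson integral of the
boundary values of $\ln|\Psi|$~\cite{garnett}. The band has Poisson weight
$a=(2/\pi)\arctan(B/Y)$, so $1/3\le\sqrt2\,\epsilon^{a}$. Using
$\arctan v\ge v/(1+v)$ for $v\ge0$, and $(\pi/2)\ln(3\sqrt2)<2.3$, we obtain
\begin{equation}\label{lower}
S\ge\frac{gB}{2}\left[\frac{\ln(1/\epsilon)}{2.3}-1\right].
\end{equation}

\noindent
{\it Thus, for a fixed potential with gain and as $\epsilon\to0$, the design of
Sec.~\ref{s33} uses the smallest excited-state density allowed by
Eq.~{\rm(\ref{kubo})}, up to a factor that depends only on $\vartheta$ and
$V_{\max}/g$.}
\medskip

\noindent The bound concerns the reproduction of one potential across the band. It
makes no claim about PT-symmetric potentials that are allowed to vary with frequency.

\section{Conclusion}\label{s4}

Feeding an EIT system from a reservoir level makes the probe potential linear in the
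atomic populations, so that the design problem can be solved in closed form. This gives
three advances. (i) Every bounded PT-symmetric potential is realized exactly at the
carrier frequency, with one species and without the Stark and assisted fields
of~\cite{li}. (ii) The dispersion of the layer-averaged potential cancels to any order,
whereas the defect in~\cite{tsv} is of first order. (iii) The excited-state density
grows only as $\ln(1/\epsilon)$, and this law is optimal.

These results hold for an ideal four-level atom and a weak probe. Further sublevels,
atomic motion, depletion of the driving fields, and amplified spontaneous emission are
not included. The last of these will limit $M$ in an experiment, because the gain
outside the band can be of order $MV_{\max}$. The useful bandwidth is a fraction of the
atomic linewidth, far below that of the doped solids considered in~\cite{tsv}.

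\section*{Appendix}

\subsection*{Explicit form of the Bloch equations}

With $\sigma_{00}=1-\sigma_{11}-\sigma_{22}-\sigma_{33}$, the equations are
\begin{subequations}
\begin{align}
&\partial_t\sigma_{11}=P_1\sigma_{00}-r\sigma_{11}+\Gamma_{13}\sigma_{33}
 -2\Im(\Omega_p^*\sigma_{31}),\\
&\partial_t\sigma_{22}=P_2\sigma_{00}+\Gamma_{23}\sigma_{33}-2\Omega_c\Im\sigma_{32},\\
&\partial_t\sigma_{33}=-\Gamma\sigma_{33}+2\Im(\Omega_p^*\sigma_{31})
 +2\Omega_c\Im\sigma_{32},\label{b33}\\
&(i\partial_t+d_{21})\sigma_{21}+\Omega_c\sigma_{31}-\Omega_p\sigma_{32}^*=0,\label{b21}\\
&(i\partial_t+d_{31})\sigma_{31}+\Omega_c\sigma_{21}
 +\Omega_p(\sigma_{11}-\sigma_{33})=0,\label{b31}\\
&(i\partial_t+d_{32})\sigma_{32}+\Omega_c(\sigma_{22}-\sigma_{33})
 +\Omega_p\sigma_{21}^*=0.\label{b32}
\end{align}
\end{subequations}
The coherences involving $|0\rangle$ are not driven and do not enter.

\subsection*{Proof of Eq.~(\ref{quad})}

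Regard both sides as rational functions of $\phi$. The function $Q_p$ is finite at
$\zeta=0$ and $\zeta=\infty$, so its only possible poles are simple ones at
$\phi=\delta_m$. There $\zeta_m^N=-1$ and $|\zeta_m|=1$, so the numerator of $Q_p$
equals $2\Re p(\zeta_m)$. The derivative of its denominator is
\[
\frac{{\rm d}\zeta^N}{{\rm d}\phi}=N\zeta_m^N\,\frac{2i\gamma}{|\delta_m-\phi_0|^2}
=-\frac{2iN\sin^2\theta_m}{\gamma}.
\]
The residue of $Q_p/(iN\gamma)$ is therefore $f_m\Re p(\zeta_m)$, the same as on the
left. At $\phi=\infty$ we have $\zeta=1$ and $Q_p=i\Im p(1)=0$. The difference of the
two sides has no poles and vanishes at infinity, so it is zero. For $p=1$ and large
$\phi$, $Q_1\simeq iN\gamma/\phi$, which gives $\sum_mf_m=1$.

\subsection*{Admissibility and proof of Eq.~(\ref{bound})}

Let $\Delta\to\infty$ with $C=\beta\Delta^2$ and all rates fixed. Every limit below is
uniform for $|V|\le V_{\max}$. We have $\gamma\to\gamma_\infty$ and
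$\delta_m/\Delta\to-\beta$. On bounded sets of complex $\omega$, uniformly,
\[
\frac{C}{d^2}\to\beta,\qquad
\phi-\phi_0=\omega\Big(1+\frac{C}{d\,d_{31}}\Big)\to(1+\beta)\omega,\qquad
F\to F_\infty=n\beta+\frac{iN\gamma_\infty V}{\kappa}.
\]
Thus $\zeta\to\zeta_\infty=\omega/(\omega+iw)$ away from $\omega=-iw$. Since $F_\infty$
does not depend on $\omega$, the contour integrals in (\ref{design}) give
$p\to F_\infty(1-\zeta^M)$. Using $\zeta_m^M=(-1)^mi$, we find
\begin{equation}
s_m\to n\beta+\frac{N\gamma_\infty}{\kappa}\big[(-1)^m\Re V-\Im V\big].
\end{equation}
By (\ref{par}), the second term has modulus at most $n\beta/\sqrt2$. Hence
$0<s_m<2n\beta$ for large $\Delta$, which gives the first condition in (\ref{adm}). The
second follows from
\[
\Gamma_{13}\vartheta s_m<2\Gamma\vartheta n\beta=rn\le r\sigma_{11}.
\]
For the third, note that $|d_{32}|^2/C\to(1-\beta)^2/\beta<1/\beta$ and
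$6\beta\vartheta=3r/\Gamma\le1$. For large $\Delta$, Eq.~(\ref{pop}) gives
\[
1-\sigma_{00}<n+2n\beta\,(3\vartheta-1+1/\beta)<4n\le1 .
\]

We turn to the error. For $p=F_\infty(1-\zeta^M)$,
\[
Q_p=\frac{(1-\zeta^M)(F_\infty+F_\infty^*\zeta^M)}{1+\zeta^{2M}} .
\]
In the limit of Eq.~(\ref{err}) the terms proportional to $n\beta$ cancel, and what
remains is
\begin{equation}
\bar K-V\to R_\infty=-2\,\frac{\zeta_\infty^M\Re V+i\zeta_\infty^{2M}\Im V}
{1+\zeta_\infty^{2M}} .
\end{equation}
The convergence is uniform on a closed complex neighborhood of $[-B,B]$ lying in
$\Im\omega>-w/2$, where $|\zeta_\infty|<1$. For real $\omega$ we have
$|\zeta_\infty|=q$, and so $|R_\infty|\le2V_{\max}q^M/(1-q^M)$.

Both $\bar K-V$ and $R_\infty$ vanish to order at least $M$ at $\omega=0$. By the
maximum principle, $(\bar K-V-R_\infty)/\omega^M$ tends to zero uniformly on the same
neighborhood. Since $|\omega|\le q\sqrt{B^2+w^2}$ on the band, we have
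$|\bar K-V-R_\infty|\le V_{\max}q^M$ there for large $\Delta$. Adding the two estimates
proves (\ref{bound}).

\subsection*{Averaging over the layers}

Assume that $V$ has two bounded derivatives and that the input and its $x$ derivative
are square integrable. The $s_m$ are affine in $\Re V$ and $\Im V$, so the layer
potentials also have two bounded derivatives. Let $K(x,z)$ be the layered potential at
a given $\omega$, and put $\Phi=\int_0^z(K-\bar K)\,{\rm d}z'$. Then $\Phi$, $\Phi_x$,
and $\Phi_{xx}$ are ${\cal O}(h)$, and $\Phi=0$ after every full period.

If $\bar u$ solves Eq.~(\ref{se}) with $\bar K$, then $e^{i\Phi}\bar u$ solves the
layered equation up to the residual
\[
\frac{c}{2\omega_p}\,e^{i\Phi}\big[2i\Phi_x\bar u_x+(i\Phi_{xx}-\Phi_x^2)\bar u\big].
\]
The norms $\|\bar u\|$ and $\|\bar u_x\|$ stay bounded over a finite distance, so this
residual is ${\cal O}(h)$ in $L^2$. The layered propagator has norm at most
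$\exp(z\sup|K|)$, which is independent of $h$. Duhamel's formula then gives
$\|u-\bar u\|={\cal O}(h)$ for any fixed design and length, uniformly for
$|\omega|\le B$.

\end{document}
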